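\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=31mm]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PMP}{\mathrm{PMP}}
\newcommand{\Minv}{\mathcal{M}_{\mathrm{inv}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sn}[1]{\langle #1\rangle}

\title[A threshold for model companions]{Polygonal complexes, simplices of invariant measures, and a threshold for model companions}
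\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the existence of a model companion for the probability measure-preserving actions of a group can be ruled out by counting cells.

More precisely, let $G$ be the fundamental group of a finite polygonal complex with simple links, whose edges are $2$-coloured alternately around each face. If the faces outnumber the edges by a factor polylogarithmic in the vertex degree, then the theory $\PMP_G$ has no model companion.

For lattices of Bourdon's buildings $X_{p,q}$, this locates the transition up to logarithmic factors: the model companion exists when $q\le p-2$, and does not when $q\ge Cp\log^3p$. Asymptotically, the dividing line is conformal dimension~$2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a countable group, and let $\PMP_G$ be the continuous logic theory of its probability measure-preserving actions. This theory has a \emph{model companion} when the existentially closed actions of $G$ form an axiomatizable class. Extending earlier results for amenable groups and for free groups \cite{BHI}, Goldbring, Seward and Tucker-Drob proved the following.

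\begin{thm*}[\cite{GST}]
If $G$ is approximately treeable, then $\PMP_G$ has a model companion.
\end{thm*}

Here $G$ is \emph{approximately treeable} if, for every finite subset of $G$, there are invariant random forests on $G$ that contain it in a single component with probability arbitrarily close to $1$.

The motivating question of \cite{GST} is to determine the groups for which the model companion exists, and no negative example was known to its authors. The problem is raised again by Ibarluc\'ia \cite{Iba}, who proves a Bauer--Poulsen dichotomy for simplices of invariant measures within a framework built to avoid it. It is itself a problem on these simplices, since the model companion exists exactly when all the marginal maps
\[
\Minv\big((K\times K')^G\big)\to\Minv\big(K^G\big),\qquad K,K'\text{ finite},
\]
are open.

The natural guess is that the theorem above has a converse. In dimension two, the basic obstruction to approximate treeability is a non-zero second $\ell^2$-Betti number. For a finite aspherical $2$-complex, this obstruction is present as soon as there are more faces than edges. Our main result says that, for a large class of complexes, a slightly larger excess of faces rules out the model companion as well.

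\begin{dfn}\label{dfn:bicoloured}
A \emph{bicoloured complex} is a finite, connected, $2$-dimensional polygonal complex $X$ whose edges are coloured $1$ or $2$, such that every face has at least four sides, the colours alternate around every face, and the vertex links have no multiple edges. We write $E(X)$ and $F(X)$ for the numbers of edges and faces.
\end{dfn}

\begin{thm}[See Section~\ref{sec:main}]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $X$ be a bicoloured complex with vertex degrees at most $N$, where $N\ge2$, and let $G=\pi_1(X)$. If
\[
F(X)>C\,E(X)\log^3N,
\]
then $\PMP_G$ has no model companion.
\end{thm}

We stress that the condition does not involve the lengths of the faces, and that no expansion of the links is assumed.

The strength of this criterion can be measured on Bourdon's buildings. For $p\ge5$ and $q\ge2$, the building $X_{p,q}$ is the simply connected complex of right-angled hyperbolic $p$-gons with all links isomorphic to $K_{q,q}$. Its uniform lattices are hyperbolic and virtually special. Several of their properties are known to be equivalent to the inequality $q\le p-2$: the vanishing of the second $\ell^2$-Betti number \cite{Dym}, coherence \cite{Wise}, and being virtually free-by-cyclic \cite{KL}. The same inequality says that the conformal dimension of the boundary, which by \cite{Bou} is
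\begin{equation}\label{eq:confdim}
1+\frac{\log(q-1)}{\operatorname{arccosh}\big((p-2)/2\big)},
\end{equation}
is at most $2$.

\begin{thm}[See Section~\ref{sec:main}]\label{thm:bourdon}
There is an absolute constant $C'$ such that, for every lattice $G$ in $\operatorname{Aut}(X_{p,q})$:
\begin{enumerate}
\item if $q\le p-2$, then $\PMP_G$ has a model companion;
\item if $q\ge C'p\log^3p$, then $\PMP_G$ has no model companion.
\end{enumerate}
In particular, the model companion exists in conformal dimension at most $2$, whereas for each $\epsilon>0$ it exists for only finitely many of the buildings of conformal dimension at least $2+\epsilon$.
\end{thm}

Item (i) follows quickly from \cite{GST} and \cite{KL}, and the new content is (ii). Thus the model companion can fail for hyperbolic groups with the Haagerup property, whose conformal dimension is as close to $2$ as we wish. We also deduce that it fails for all lattices in $\mathrm{SO}(k,1)$ when $k$ is large (Corollary~\ref{cor:lie}).

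We do not obtain a converse to the theorem of \cite{GST} for all groups. Even for Bourdon's buildings, the range $p-1\le q<C'p\log^3p$ remains open.

\subsection*{The method}
We construct a random local system on the universal cover of $X$, with coefficients in formal series in a variable $t$. We consider random $1$-cochains $c_J$ whose coboundary is $t^{-J}u$, for a generic $2$-cochain $u$. As $J\to\infty$, they converge in law to a coboundary. If the marginal maps were open, we could correct $c_J$ by a coboundary so that it becomes bounded on most edges. We show that on a suitable subcomplex, which we call a \emph{core}, such a bound can be improved repeatedly by a factor $t^{-1}$. Eventually the cochain is too small to have coboundary $t^{-J}u$.

The difficulty is to find a core which avoids an arbitrary sparse set of faces. Each face provides a fixed number of linear equations, to be shared among its corners. If faces have $p$ sides and the sharing is uniform, then an edge needs about $p$ surviving faces, and the obvious pruning argument requires $F(X)/E(X)$ to be at least of order $p$. We use instead a local system with many scales, so that a corner in a poorly connected part of its link can receive a larger share. A face is discarded only when its corners together demand too much. The total demand is governed by the number of edges, and this removes the dependence on $p$.

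\subsection*{Related ideas}
The scheme is modelled on the theorem of Eklof and Sabbagh \cite{ES} that the modules over a ring have a model companion if and only if the ring is coherent, and on the Morse theory of Bestvina and Brady \cite{BB}. The local step at a vertex is an agreement test for a tensor code, as in the codes on square complexes of \cite{DELLM,PK}. It is also a form of bipartite rigidity \cite{KNN}. We prove it by a specialization in the spirit of the rigid partitions of \cite{KLM}, and by the sprinkling method used for vertex sampling in \cite{CGK}. The scale of a corner is a variant of the edge strength of Bencz\'ur and Karger \cite{BK}.

\section{Preliminaries: model companions and open maps}

For a compact metrizable space $K$, we denote by $\Minv(K^G)$ the simplex of shift-invariant probability measures on $K^G$. Model theory enters the paper only through the following criterion; see also \cite[Appendix~B]{Iba}.

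\begin{fact}[{\cite[Thm.~5.26]{GST}}]\label{fact:open}
The theory $\PMP_G$ has a model companion if and only if the map $\Minv((K\times K')^G)\to\Minv(K^G)$ is open for all finite sets $K,K'$.
\end{fact}

Openness means that, whenever $\lambda$ has marginal $\mu$ and $\mu_J\to\mu$, there are $\lambda_J\to\lambda$ with marginals $\mu_J$. If this holds for finite alphabets, it holds for all zero-dimensional compact metrizable ones. Indeed, a basic neighbourhood of $\lambda$ only involves finite quotients $K_0,K_0'$ of $K,K'$. One lifts the image of $\mu_J$ on $K_0^G$, takes the relatively independent joining with $\mu_J$, and applies a section $K_0'\to K'$.

\begin{prop}\label{prop:transfer}
Let $G$ be a lattice and $H$ a discrete subgroup of a locally compact, second countable group $\cG$. If $\PMP_G$ has a model companion, then so does $\PMP_H$.
\end{prop}
\begin{proof}
Let $Q$ be a Borel fundamental domain for the left action of $G$, and normalize the Haar measure of the unimodular group $\cG$ so that $Q$ has measure $1$. Take a Poisson process on $\cG/H\times[0,1]$ with the corresponding invariant intensity, and let $\Pi\subseteq\cG\times[0,1]$ be its preimage. Thus $\Pi$ is a union of right $H$-orbits. For $g\in G$, the set $\Pi_g=\Pi\cap(gQ\times[0,1])$ has expected size $1$. We enumerate it using a Borel linear order on $Q\times[0,1]$.

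Let $K,K'$ be finite. Given $\nu\in\Minv(K^H)$, label the $H$-orbits in $\Pi$ independently according to $\nu$. Record at each $g\in G$ a Borel code for $g^{-1}\Pi$, together with the list of labels of $\Pi_g$, padded with a fixed letter. This defines a measure $\hat\nu\in\Minv((2^\N\times K^\N)^G)$, which depends continuously on $\nu$.

Suppose that $\lambda\in\Minv((K\times K')^H)$ has marginal $\mu$ and that $\mu_J\to\mu$. By hypothesis, the measures $\hat\mu_J$ have lifts converging to $\hat\lambda$. We read the $J$-th lift as a $G$-invariant random labelling $\xi$ of $\Pi$ by $K\times K'$, and we set
\[
\lambda_J(\varphi)=\mathbb E\sum_{x\in\Pi_1}\varphi\big((\xi(xh))_{h\in H}\big).
\]
Each $h\in H$ permutes $\Pi$ and commutes with $G$, so $\lambda_J$ is $H$-invariant by the mass transport principle on $G$. Its marginal is $\mu_J$. If $\varphi$ is locally constant, the sum is bounded by $\|\varphi\|_\infty|\Pi_1|$, and for given $\Pi$ it involves finitely many labels. Since the law of $\Pi$ is fixed, the sum can be approximated in $L^1$, uniformly in $J$, by locally constant functions of the codes and labels. Hence $\lambda_J\to\lambda$.
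\end{proof}

In particular, the existence of a model companion passes to subgroups and to finite index overgroups.

\section{Preliminaries: bicoloured complexes}

From now on we fix a bicoloured complex $X$ with degrees at most $N\ge2$. We let $G=\pi_1(X)$, and we denote by $Z$ the universal cover of $X$. Cells will always be cells of $Z$. A \emph{corner} of a face $\sigma$ is a triple $c=(v;e,f)$, where $e$ and $f$ are consecutive sides of $\sigma$, of colours $1$ and $2$ respectively, which meet at $v$. The link of $v$ is the simple bipartite graph whose vertices are the edges at $v$ and whose edges are the corners at $v$.

We cut every face into squares, one for each corner, by joining its centre to the midpoints of its sides. The edges of this subdivision will be called \emph{segments}. They are of the form $[v,a]$ or $[a,\sigma]$, for an edge $a$ with an endpoint $v$ or an incident face $\sigma$. All links of the subdivision are simple and bipartite, so it is a $\mathrm{CAT}(0)$ square complex.

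A \emph{hyperplane} is a class of segments for the equivalence relation generated by being opposite in a square. Thus, at a corner $(v;e,f)$ of $\sigma$, we have
\begin{equation}\label{eq:parallel}
[v,e]\sim[f,\sigma]\qquad\text{and}\qquad[v,f]\sim[e,\sigma].
\end{equation}
We give $[a,\sigma]$ the colour of $a$, and $[v,a]$ the other colour. Every hyperplane then has a well-defined colour.

\begin{lem}\label{lem:hyperplanes}
\begin{enumerate}
\item Distinct segments with a common endpoint lie in distinct hyperplanes.
\item Let $\sigma\ne\sigma'$ be faces containing an edge $e$. Let $a,a'$ be sides of $\sigma,\sigma'$ respectively, neither equal nor consecutive to $e$. Then $[a,\sigma]\not\sim[a',\sigma']$.
\end{enumerate}
\end{lem}
\begin{proof}
In a $\mathrm{CAT}(0)$ cube complex, a geodesic edge path crosses each hyperplane at most once \cite{Sag}. This gives (i). For (ii), consider the path through the centres of $a,\sigma,e,\sigma',a'$. No two consecutive segments of this path lie in a common square. It is therefore a local geodesic, and hence a geodesic.
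\end{proof}

\section{Expanders and cores}

We say that a finite simple graph is a \emph{$d$-expander} if every set $S$ of at most half of its vertices is joined to its complement by at least $d|S|$ edges. No normalization by the degree is made. If the graph has at least two vertices, then its minimum degree is at least $d$.

\begin{lem}\label{lem:sampling}
There is an absolute constant $C_0\ge10$ with the following property. Let $\Gamma$ be a $d$-expander with at least $2$ and at most $N$ vertices, and let $k\ge1$ be an integer with $d\ge C_0k\log N$. Keep each vertex independently with probability $1/k$. Then the induced subgraph is non-empty and connected with probability greater than $1-N^{-2}$.
\end{lem}
\begin{proof}
Let $\tau=\lceil32\log N\rceil$ and $s=2k\tau$. For $C_0$ large we have $d\ge6s$. We may assume that the random set contains independent random sets $U_0,U_1,\dots,U_\tau$, where $U_0$ has density $1/(2k)$ and the others have density $1/s$. Except with probability at most $Ne^{-d/(2k)}\le N^{-4}$, every vertex has a neighbour in $U_0$. We condition on such a set $U_0$. Adding further vertices then never creates a new component.

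Suppose $U=U_0\cup\dots\cup U_{i-1}$ is disconnected, and let $W$ be one of its components. We claim that adding $U_i$ joins $W$ to another component with probability at least $1/4$. Let $S$ and $S'$ be the sets of vertices having a neighbour in $W$ and in $U\setminus W$, respectively. They cover $\Gamma$, and each has size at least $d$. Let $\Delta$ be the bipartite graph formed by the edges between $S\setminus S'$ and $S'\setminus S$. It suffices that $U_i$ contain a vertex of $S\cap S'$, or both ends of an edge of $\Delta$.

If $|S\cap S'|\ge s$, this happens with probability at least $1-1/e$. If $2s$ vertices have $\Delta$-degree at least $s$, then $s$ of them lie on the same side, and it happens with probability at least $(1-1/e)^2$.

Otherwise, we delete $S\cap S'$ and the vertices of $\Delta$-degree at least $s$, which are fewer than $3s$ in total. The remaining vertices form two sides, each of size at least $d-3s\ge s$. By expansion of the smaller side, there are at least $(d-3s)s\ge s^2$ edges between them. Choose exactly $s^2$ of these edges, and let $\zeta$ count those with both ends in $U_i$. Then $\mathbb E\zeta=1$, and $\mathbb E\zeta^2\le1+2+1$ because the remaining $\Delta$-degrees are less than $s$. Hence $\mathbb P(\zeta>0)\ge1/4$, which proves the claim.

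If $\kappa_i$ is the number of components of $U_0\cup\dots\cup U_i$, it follows that $\mathbb E(\kappa_i-1)\le\frac78\,\mathbb E(\kappa_{i-1}-1)$. Therefore $\mathbb P(\kappa_\tau>1)\le Ne^{-\tau/8}\le N^{-3}$. Since $N^{-3}+N^{-4}<N^{-2}$, we are done.
\end{proof}

We fix the following parameters:
\[
A=\lceil C_0\log N\rceil,\qquad R=\lceil\log_2N\rceil,\qquad n=2^{R+4},\qquad d_r=An/2^r\quad(0\le r\le R).
\]

Suppose that for each vertex $v$ we are given partitions $\cP_{v,0},\dots,\cP_{v,R}$ of the set of edges at $v$, each refining the next. The \emph{scale} $r(c)$ of a corner $c=(v;e,f)$ is the least $r$ such that $e$ and $f$ lie in the same part of $\cP_{v,r}$. We set $r(c)=R+1$ if there is no such $r$.

\begin{dfn}
A \emph{core} is a set $\cC$ of faces, together with partitions as above, such that:
\begin{enumerate}
\item[(C1)] every part of $\cP_{v,r}$ is a $d_r$-expander, when endowed with the corners of faces of $\cC$ that join its elements;
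\item[(C2)] every $\sigma\in\cC$ satisfies $\sum_c2^{r(c)}\le n/16$, where $c$ ranges over the corners of $\sigma$.
\end{enumerate}
\end{dfn}

Since $d_0>N$, condition (C1) forces $r(c)\ge1$ for all corners. Condition (C2) forces $r(c)\le R$ for the corners of faces of $\cC$.

If $\cC$ is a $G$-invariant random set of faces, we write $\|\cC\|=\sum_\sigma\mathbb P(\sigma\in\cC)$, where $\sigma$ ranges over representatives of the $G$-orbits.

\begin{prop}\label{prop:core}
Every invariant random set of faces $\cC_0$ contains an invariant random core $\cC$ with
\[
\|\cC\|\ge\|\cC_0\|-64A(R+1)E(X)\log_2N.
\]
\end{prop}
\begin{proof}
We start with $\cC=\cC_0$ and with all partitions having a single part, and we alternate the following two operations indefinitely.

\emph{Cutting.} Suppose that a part $P\in\cP_{v,r}$ has a subset $S$ with $|S|\le|P|/2$, joined to $P\setminus S$ by fewer than $d_r|S|$ corners of current faces. We then refine $\cP_{v,0},\dots,\cP_{v,r}$ by $S$ and its complement. We call this a \emph{cut of scale $r$}, and we say that it \emph{severs} those corners. At every vertex we make cuts until (C1) holds. As $G$ acts freely, the choices can be made by an equivariant rule.

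\emph{Discarding.} We remove from $\cC$ all the faces that violate (C2).

The state of each link changes only finitely many times, so the process converges to a core.

Each edge at $v$ belongs to the set $S$ in at most $\log_2N$ cuts of scale $r$ at $v$, because each time its part is at least halved. Therefore these cuts sever at most $d_r\deg(v)\log_2N$ corners altogether. When a face is discarded, give each of its corners the weight $2^{r(c)}$, computed at that moment. Such a corner has been severed by a cut of some scale $r\ge r(c)-1$. So the total weight at $v$ is at most
\[
\sum_{r=0}^R2^{r+1}d_r\deg(v)\log_2N=2An(R+1)\deg(v)\log_2N.
\]
On the other hand, every discarded face carries a weight greater than $n/16$. We sum the expected weights over the orbits of corners, grouping them first by faces and then by vertices. Since the degrees of the vertices of $X$ add up to $2E(X)$, this gives the stated bound.
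\end{proof}

\section{A generic local system}

Let $\F$ be a finite field of characteristic $2$, to be chosen large, and let $V=\F^n\otimes\F^n$. We define
\[
\ell_0=0,\qquad\ell_{r+1}=2\ell_r+2,\qquad\ell(i)=\ell_{\lceil\log_2i\rceil}\quad(1\le i\le n).
\]
Thus $\ell(i)\le\ell_r$ for $i\le2^r$, and $\ell(i)\ge\ell_{r+1}$ for $i>2^r$. We let $L=\ell(n)$ and
\[
T=\operatorname{diag}\big(t^{-\ell(1)},\dots,t^{-\ell(n)}\big).
\]

A \emph{labelling} $\omega$ assigns to each hyperplane $h$ two matrices $g_h,g'_h\in\mathrm{GL}_n(\F)$, and to each face $\sigma$ a vector $u_\sigma\in V$. We choose all of these uniformly and independently. If $h$ contains the segment $[x,x']$, we also write $g_{xx'}$ and $g'_{xx'}$ for its matrices. We denote by $g_h\sn m$ the span of the first $m$ columns of $g_h$, and by $\pi^r_h\colon\F^n\to\F^{2^r}$ the map given by the first $2^r$ rows of $g_h'$.

We attach a copy of $V[t^{\pm1}]$ to each cell. The \emph{transport} along a segment in $h$, from the cell of smaller dimension to the other one, is
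\[
g_hTg_h'\otimes1\quad\text{if $h$ has colour $1$},\qquad1\otimes g_hTg_h'\quad\text{if $h$ has colour $2$}.
\]
By \eqref{eq:parallel}, the two transports from a vertex to an incident face agree. We have therefore defined a flat local system on $Z$. The same formulas apply to formal series with coefficients in $V$. Transports will usually be left implicit. For instance, the coboundary maps are written
\[
dy(e)=\sum_{v\in e}y(v),\qquad db(\sigma)=\sum_{e\subseteq\sigma}b(e).
\]

Throughout, statements about an edge $e$ are written for colour $1$. Those for colour $2$ are obtained by exchanging the colours and the tensor factors. We consider the following conditions on $\omega$.

\begin{enumerate}
\item[(G1)] \emph{At a face $\sigma$.} Let integers $m_a\ge0$ be attached to the sides of $\sigma$, with sum at most $n$ in each colour. Then for $i=1,2$, the sum $U_i=\sum_ag_{a\sigma}\sn{m_a}$ over the sides of colour $i$ is direct. If both $U_i$ are proper subspaces, then $u_\sigma\notin U_1\otimes\F^n+\F^n\otimes U_2$.

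\item[(G2)] \emph{At an edge $e$.} Let $v,v'$ be the endpoints of $e$ in either order, let $r\le R$, and let $\Sigma$ be a set of $2n/2^r$ faces containing $e$. For each $\sigma\in\Sigma$, let integers $m_a\ge0$ with sum at most $n/16$ be attached to the sides $a$ of $\sigma$ of colour $2$ that are not consecutive to $e$. Put
\[
U=g_{ve}\sn{2^r}+g_{v'e}\sn{n/2},\qquad U_\sigma=U+\sum_ag_{a\sigma}\sn{m_a}.
\]
If $x\in V$ and $(\pi^r_{e\sigma}\otimes1)x\in\F^{2^r}\otimes U_\sigma$ for all $\sigma\in\Sigma$, then $x\in\F^n\otimes U$.

\item[(G3)] \emph{At a vertex $v$.} Let $r\le R$ and write $\pi_a=\pi^r_{va}$. Then any $n/2^r$ of the maps $\pi_a$ are jointly injective. Moreover, let $\Gamma$ be a subgraph of the link that is a $d_r$-expander with at least two vertices, and let vectors $z_a\in V$ be attached to its vertices, with
\[
(\pi_f\otimes\pi_e)(z_e+z_f)=0\quad\text{for all corners $(v;e,f)$ in $\Gamma$}.
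\]
Then there is $z\in V$ such that $(1\otimes\pi_e)(z_e+z)=0$ and $(\pi_f\otimes1)(z_f+z)=0$ for all vertices $e,f$ of $\Gamma$ of colours $1,2$.
\end{enumerate}

A face is \emph{good} if these conditions hold at the face, at its sides and at its vertices.

\begin{lem}\label{lem:generic}
The probability that a given face is good tends to $1$ as $|\F|\to\infty$.
\end{lem}
\begin{proof}
The number of instances of the conditions is finite and independent of $\F$, so we may consider them one at a time. The condition on $u_\sigma$ fails with probability at most $1/|\F|$. Each of the others will follow from lower bounds on the ranks of matrices whose entries are linear in the labels. By Lemma~\ref{lem:hyperplanes}, the labels involved belong to distinct hyperplanes, and so are independent. A non-zero polynomial of bounded degree vanishes on random labels with probability $O(1/|\F|)$. It is therefore enough to attain each rank for one choice of matrices, invertible or not.

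This is clear for the direct sums in (G1) and for the joint injectivity in (G3).

For (G2), we fix $g_{ve}$ and $g_{v'e}$, and we note that $\F^n/U$ has dimension at least $7n/16$. Let $Q_\sigma$ be the matrix formed by the first $m_a$ columns of the various $g_{a\sigma}$, read in $\F^n/U$. It suffices that the system
\[
(\pi^r_{e\sigma}\otimes1)x=(1\otimes Q_\sigma)w_\sigma\qquad(\sigma\in\Sigma),
\]
in the unknowns $x\in\F^n\otimes(\F^n/U)$ and $w_\sigma$, have only the zero solution. Choose subspaces $U',U''\subseteq\F^n/U$ of dimension $n/16$ with zero intersection, and divide $\Sigma$ into two halves. In each half, take the maps $\pi^r_{e\sigma}$ to be jointly injective. Take $Q_\sigma$ injective, with image in $U'$ for the first half and in $U''$ for the second. Then $x$ lies in both $\F^n\otimes U'$ and $\F^n\otimes U''$. So $x=0$, and hence all $w_\sigma=0$.

For (G3), consider the system
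\begin{equation}\label{eq:link-system}
(\pi_f\otimes1)w_e=(1\otimes\pi_e)w_f\qquad\text{for $(v;e,f)$ in $\Gamma$},
\end{equation}
in the unknowns $w_e\in\F^n\otimes\F^{2^r}$ and $w_f\in\F^{2^r}\otimes\F^n$. Each $z\in V$ gives the solution $w_e=(1\otimes\pi_e)z$, $w_f=(\pi_f\otimes1)z$, and we need all solutions to be of this form. Since $\Gamma$ has at least $d_r$ vertices of each colour, joint injectivity shows that distinct $z$ give distinct solutions. So it suffices that the solution space have dimension at most $n^2$.

Let $k=n/2^r$, and note that $k\le d_r<N$. Assign to each vertex $a$ of $\Gamma$ an independent uniform index $\chi(a)\in\{1,\dots,k\}$. Let $\Gamma_{ij}$ be the subgraph induced by the vertices $f$ of colour $2$ with $\chi(f)=i$ and the vertices $e$ of colour $1$ with $\chi(e)=j$. By Lemma~\ref{lem:sampling}, there is a choice of $\chi$ for which all $k^2$ graphs $\Gamma_{ij}$ are non-empty and connected. Write $\F^n=(\F^{2^r})^k$, and let $\pi_a$ be the projection to the summand $\chi(a)$. Then \eqref{eq:link-system} splits into $k^2$ systems. The system $(i,j)$ says that a function from the vertices of $\Gamma_{ij}$ to $\F^{2^r}\otimes\F^{2^r}$ is constant along edges. Hence the solution space has dimension $k^24^r=n^2$.
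\end{proof}

\section{Bounded cochains on a core}

This section is deterministic. We work over the field $\F((t^{-1}))$, with ring of integers $\cO=\F[[t^{-1}]]$. We write $M=\cO\otimes_\F V$, and $M_x$ for its copy at a cell $x$.

\begin{prop}\label{prop:contraction}
Let $\cC$ be a non-empty core consisting of good faces, and let $J\ge0$. Then there is no family $b(e)\in M_e$, indexed by the sides of faces of $\cC$, such that $db(\sigma)=t^{-J}u_\sigma$ for all $\sigma\in\cC$.
\end{prop}

We suppose that such a family $b$ exists, and devote the section to reaching a contradiction. Only the faces of $\cC$, with their sides and corners, will be considered.

\subsection{Decompositions}
A \emph{block of scale $r$} at $v$ is a part of $\cP_{v,r}$ with at least two elements. Blocks of different scales are regarded as different. A \emph{child} of a block of scale $r$ is a block of scale $r-1$ contained in it. For an edge $e$ at $v$, we let $B(v,e)$ be the block of least scale containing $e$, and we denote its scale by $r(v,e)$. Note that $r(v,e)\le r(c)$ for every corner $c$ at $v$ involving $e$.

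Let $D_r$ be the diagonal $n\times n$ matrix whose $j$-th entry is
\[
t^{\ell_{r+1}-\ell(j)}\ \text{ if }j\le2^r,\qquad t^{\ell_r+1}\ \text{ if }2^r<j\le n/2,\qquad0\ \text{ if }j>n/2.
\]
All the exponents lie between $1$ and $\ell_{r+1}$. We set
\[
\Lambda(v,e)=\big(1\otimes g_{ve}D_{r(v,e)}\big)M_e.
\]
If $e$ has endpoints $v,v'$, then $\F^n=g_{ve}\sn{n/2}\oplus g_{v'e}\sn{n/2}$ by \eqref{eq:parallel} and (G1). Therefore,
\begin{equation}\label{eq:absorb}
tM_e\subseteq\Lambda(v,e)+\Lambda(v',e).
\end{equation}

\begin{dfn}
A \emph{decomposition of level $s\in\Z$} consists of a vector $y_B$ at $v$ for each block $B$ at $v$, and of vectors $\beta(v,e)\in t^s\Lambda(v,e)$, such that:
\begin{enumerate}
\item[(a)] $b(e)=\sum_{v\in e}\big(\beta(v,e)+y_{B(v,e)}\big)$ for every edge $e$;
\item[(b)] $y_{B'}+y_B\in t^{s+\ell_{r+1}}M_v$ whenever $B'$ is a child of a block $B$ of scale $r$ at $v$.
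\end{enumerate}
\end{dfn}

By \eqref{eq:absorb}, there is a decomposition of level $0$ with all $y_B=0$.

\subsection{Isolating a corner}
Fix a decomposition of level $s$ and a face $\sigma$, and abbreviate $g_a=g_{a\sigma}$. For a corner $c=(v;e,f)$ of $\sigma$, we put
\[
\eta_c=y_{B(v,e)}+y_{B(v,f)},\qquad\kappa_c=\beta(v,e)+\beta(v,f)+\eta_c.
\]
By (a), we have
\begin{equation}\label{eq:face}
\sum_c\kappa_c=t^{-J}u_\sigma.
\end{equation}
By (b) and \eqref{eq:parallel}, the three terms of $\kappa_c$, transported to $\sigma$, satisfy
\begin{equation}\label{eq:terms}
\begin{gathered}
\beta(v,e)\in t^s\big(g_eT\otimes g_fD_{r(v,e)}\big)M,\qquad
\beta(v,f)\in t^s\big(g_eD_{r(v,f)}\otimes g_fT\big)M,\\
\eta_c\in t^{s+\ell_{r(c)+1}}\big(g_eT\otimes g_fT\big)M.
\end{gathered}
\end{equation}

Let $\phi,\psi$ be linear forms on $\F^n$. We call a vector \emph{negligible} if $\phi\otimes\psi$ sends it into $t^s\cO$. If $\phi$ kills $g_e\sn{2^r}$, then the row $\phi g_eT$ has its entries in $t^{-\ell_{r+1}}\cO$. So \eqref{eq:terms} gives the following, as well as the symmetric statements for $\psi$.
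\begin{enumerate}
\item[(N1)] If $\phi$ kills $g_e\sn{2^{r(c)}}$, then $\beta(v,e)$ and $\eta_c$ are negligible.
\item[(N2)] If $\phi$ kills $g_e\sn{n/2}$, then all three terms of $\kappa_c$ are negligible.
\end{enumerate}

For each side $a$ of $\sigma$, let $m_a$ be the larger of the numbers $2^{r(c)}$ at its two corners. By (C2), the $m_a$ add up to at most $n/16$ in each colour.

Given a corner $c=(v;e,f)$, let $f',e,f,e'$ be consecutive sides of $\sigma$. We say that $\phi$ is \emph{adapted} to $c$ if it kills $g_{e'}\sn{n/2}$, and kills $g_a\sn{m_a}$ for all sides $a\ne e,e'$ of colour $1$. Symmetrically, $\psi$ is adapted if it kills $g_{f'}\sn{n/2}$, and kills $g_a\sn{m_a}$ for all sides $a\ne f,f'$ of colour $2$.

For adapted forms, $\kappa_{c'}$ is negligible for every corner $c'\ne c$ of $\sigma$. This follows from (N2) if $c'$ involves $e'$ or $f'$, and from the two versions of (N1) otherwise. By \eqref{eq:face}, we conclude:
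\begin{equation}\label{eq:isolate}
\text{if $s\ge-J$ and $\phi,\psi$ are adapted to $c$, then $\kappa_c$ is negligible.}
\end{equation}

Let $r=r(c)$. By (G1), for each $i\le2^r$ there is an adapted form $\phi_i$ which is $1$ on the $i$-th column of $g_e$, and $0$ on the others among its first $2^r$ columns. Denoting by $\varepsilon_i$ the $i$-th coordinate form, we have
\begin{equation}\label{eq:phi}
\phi_ig_eT\equiv t^{-\ell(i)}\varepsilon_i\pmod{t^{-\ell_{r+1}}\cO}.
\end{equation}
We choose adapted forms $\psi_j$ for $j\le2^r$ in the same way, using $g_f$.

\subsection{Lowering the level}

\begin{lem}\label{lem:lower}
If there is a decomposition of level $s\ge-J$, then there is one of level $s-1$.
\end{lem}
\begin{proof}
\emph{Step 1: edges.} Let $e$ be an edge with an endpoint $v$, and let $r=r(v,e)$. We claim that
\begin{equation}\label{eq:step1}
\beta(v,e)=t^{s+\ell_{r+1}}z(v,e)+\beta'(v,e)
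\end{equation}
for some $z(v,e)\in V\subseteq M_v$ and $\beta'(v,e)\in t^{s-1}\Lambda(v,e)$.

We identify $\F^m$ and $\cO^m$ with the spans of the first $m$ basis vectors. Write $\beta(v,e)=t^s(1\otimes g_{ve}D_r)x$ with $x\in\cO^n\otimes\cO^{n/2}$, and let $\bar x\in V$ be the constant term of $x$.

By (C1), the edge $e$ is involved in at least $d_r\ge2n/2^r$ corners inside $B(v,e)$. They have scale exactly $r$, and they belong to distinct faces. Let $c=(v;e,f)$ be one of them, in a face $\sigma$. Define $U$ and $U_\sigma$ as in (G2), using the numbers $m_a$ above.

Any form $\psi$ killing $U_\sigma$ is adapted to $c$ and kills $g_f\sn{2^r}$. By (N1) and \eqref{eq:isolate}, the vector $\beta(v,e)$ is negligible for $\phi_i\otimes\psi$. On the other hand,
\[
(\phi_i\otimes\psi)\beta(v,e)=t^{s+\ell_r+1}\big(\phi_ig_eTg'_{e\sigma}\otimes\psi g_{ve}\big)x.
\]
By \eqref{eq:phi}, the coefficient of $t^{s+\ell_r+1-\ell(i)}$ in this series is $(\varepsilon_ig'_{e\sigma}\otimes\psi g_{ve})\bar x$. The exponent is greater than $s$, so the coefficient is zero. Letting $i$ and $\psi$ vary, we get
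\[
(\pi^r_{e\sigma}\otimes g_{ve})\bar x\in\F^{2^r}\otimes U_\sigma.
\]
Now (G2) yields $(1\otimes g_{ve})\bar x\in\F^n\otimes U$. Since $U\cap g_{ve}\sn{n/2}=g_{ve}\sn{2^r}$, it follows that $\bar x\in\F^n\otimes\F^{2^r}$. On $\F^{2^r}$ the matrices $D_r$ and $t^{\ell_{r+1}}T$ agree. Hence \eqref{eq:step1} holds with $z(v,e)=(1\otimes g'_{ve})^{-1}\bar x$.

\smallskip
\emph{Step 2: blocks.} Let $B$ be a block of scale $r$ at $v$, and write $\pi_a=\pi^r_{va}$. For $a\in B$, put
\[
\theta_a=t^{s+\ell_{r(v,a)+1}}z(v,a)+y_{B(v,a)}+y_B\ \in\ t^{s+\ell_{r+1}}M_v,
\]
and let $z_a\in V$ be the coefficient of $t^{s+\ell_{r+1}}$ in $\theta_a$. If $B(v,a)=B$, then $z_a=z(v,a)$. Otherwise $a$ lies in a child $B'$ of $B$, and $z_a$ is the coefficient of $t^{s+\ell_{r+1}}$ in $y_{B'}+y_B$.

We claim that $(\pi_f\otimes\pi_e)(z_e+z_f)=0$ for every corner $c=(v;e,f)$ inside $B$. If $r(c)<r$, then $e$ and $f$ lie in the same child, and $z_e=z_f$. Suppose that $r(c)=r$. By \eqref{eq:step1},
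\[
\kappa_c=\theta_e+\theta_f+\beta'(v,e)+\beta'(v,f).
\]
We apply $\phi_i\otimes\psi_j$ for $i,j\le2^r$, and we look at the coefficient of $t^\xi$, where
\[
\xi=s+\ell_{r+1}-\ell(i)-\ell(j)\ge s+2.
\]
This coefficient is zero by \eqref{eq:isolate}. By \eqref{eq:phi}, the contribution of $\theta_e+\theta_f$ is
\[
(\varepsilon_ig'_{vf}\otimes\varepsilon_jg'_{ve})(z_e+z_f).
\]
The row $\psi_jg_fD_{r(v,e)}$ is supported on the index $j$ and on indices greater than $2^r$. Its entries thus have degree at most $\max\{\ell_{r+1}-\ell(j),\ell_r+1\}=\ell_{r+1}-\ell(j)$. Consequently $(\phi_i\otimes\psi_j)\beta'(v,e)\in t^{\xi-1}\cO$, and similarly for $\beta'(v,f)$. These two terms do not contribute, and the claim follows.

By (C1) and (G3), there is $z_B\in V$ such that
\begin{equation}\label{eq:step2}
(1\otimes\pi_e)(z_e+z_B)=0\qquad\text{and}\qquad(\pi_f\otimes1)(z_f+z_B)=0
\end{equation}
for all $e,f\in B$ of colours $1,2$. A child $B'$ of $B$ contains at least $d_{r-1}\ge n/2^r$ edges of colour $1$, and $z_a$ is constant on $B'$. By the joint injectivity in (G3), this constant is $z_B$. In other words,
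\begin{equation}\label{eq:child}
y_{B'}+y_B+t^{s+\ell_{r+1}}z_B\in t^{s-1+\ell_{r+1}}M_v.
\end{equation}

\smallskip
\emph{Step 3: the new decomposition.} For every block $B$, of scale $r$ say, set
\[
y'_B=y_B+t^{s+\ell_{r+1}}z_B.
\]
Condition (b) at level $s-1$ follows from \eqref{eq:child}, because the correction made at a child has the smaller exponent $s+\ell_r$. For (a), let $B=B(v,e)$ have scale $r$. Then
\[
\beta(v,e)+y_B=\beta'(v,e)+y'_B+t^{s+\ell_{r+1}}\big(z(v,e)+z_B\big).
\]
By \eqref{eq:step2}, the transport of $z(v,e)+z_B$ to $e$ lies in $t^{-\ell_{r+1}}M_e$. So the last term lies in $t^sM_e$. By \eqref{eq:absorb}, it can be absorbed into the vectors $\beta'$ at the two ends of $e$, while keeping them at level $s-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:contraction}]
By Lemma~\ref{lem:lower}, there is a decomposition of level $-J-1$. Take any $\sigma\in\cC$. By (G1), there are forms $\phi$ and $\psi$ which kill $g_a\sn{m_a}$ for all the sides $a$ of colour $1$ and $2$ respectively, and such that $(\phi\otimes\psi)u_\sigma\ne0$. By (N1), every $\kappa_c$ is negligible. Then \eqref{eq:face} gives $t^{-J}\in t^{-J-1}\cO$, which is absurd.
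\end{proof}

\section{Groups without a model companion}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We choose $C$ so that $128A(R+1)\log_2N\le C\log^3N$ for all $N\ge2$. By Lemma~\ref{lem:generic}, we may fix $\F$ so that every face is good with probability at least $3/4$.

Let $Y$ be the compact group of all formal series $\sum_{j\in\Z}y_jt^j$ with coefficients in $V$. The transports are automorphisms of $Y$. Since $Z$ is contractible and the local system is flat, transport from a base cell identifies our cochains with ordinary cellular cochains. In particular, every $Y$-valued $1$-cocycle is a coboundary. Moreover, the cellular boundary map from $2$-chains to $1$-chains over $\F$ is injective. A fixed left inverse of it provides a $1$-cochain $c^*$ with values in $V[t^{\pm1}]$, depending measurably on $\omega$, such that $dc^*=u$.

Let $y$ be a Haar-random $Y$-valued $0$-cochain, independent of $\omega$, and put
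\[
c_J=t^{-J}c^*+dy.
\]
Given $\omega$, the cochain $c_J$ is uniformly distributed on the coset $\{c:dc=t^{-J}u\}$. Hence the law of $(\omega,c_J)$ is $G$-invariant. As the values of $c^*$ are Laurent polynomials, $c_J\to dy$ coefficientwise.

For a $1$-cochain $c$, let $[c]$ be the family of its coefficients of $t,\dots,t^L$. The transports only involve the exponents $-L,\dots,0$. So $[dy]$ is determined locally by $\omega$ and by the truncation $\bar y$ of $y$ to the exponents $1,\dots,2L$. Let $\mu_J$ be the law of $(\omega,[c_J])$, and let $\lambda$ be the law of $(\omega,[dy],\bar y)$. We record the labels of the hyperplanes on their segments. Since $G$ acts freely and cocompactly on $Z$, we can then view these laws as
\[
\mu_J\in\Minv(K^G),\qquad\lambda\in\Minv\big((K\times K')^G\big),
\]
for finite sets $K,K'$ that do not depend on $J$. The measures $\mu_J$ converge to the marginal of $\lambda$.

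Suppose that $\PMP_G$ has a model companion. By Fact~\ref{fact:open}, the measures $\mu_J$ have lifts $\lambda_J\to\lambda$. Taking the relatively independent joining of $\lambda_J$ with the law of $(\omega,c_J)$, we obtain an invariant random triple $(\omega,c_J,y_J)$, where $y_J$ is a $0$-cochain. Put $b_J=c_J+dy_J$. Then $db_J=t^{-J}u$. For each edge $e$, the condition $[b_J](e)=0$ defines a clopen subset of $(K\times K')^G$ of full $\lambda$-measure, so its probability tends to $1$.

Let $\cC_0$ be the set of good faces such that $[b_J]$ vanishes on all their sides. For large $J$ we have $\|\cC_0\|\ge F(X)/2$. By Proposition~\ref{prop:core} and the hypothesis on $F(X)$, the set $\cC_0$ contains a non-empty core $\cC$ with positive probability. We fix such an outcome.

On the sides of faces of $\cC$ we can write $b_J=b+b^+$, where $b$ only has exponents at most $0$, and $b^+$ only has exponents greater than $L$. On a face $\sigma\in\cC$, the series $db(\sigma)$ then has exponents at most $0$, while $db^+(\sigma)$ has positive exponents. Therefore $db(\sigma)=t^{-J}u_\sigma$. Since $b(e)\in M_e$, this contradicts Proposition~\ref{prop:contraction}.
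\end{proof}

We turn to the applications. Let
\[
G_{p,q}=\big\langle s_i,\ i\in\Z/p\ \big|\ s_i^q=[s_i,s_{i+1}]=1\big\rangle.
\]
This group acts simply transitively on the faces of $X_{p,q}$, preserving a labelling of the edges by $\Z/p$. The stabilizers of the edges and of the vertices are the conjugates of the groups $\langle s_i\rangle$ and $\langle s_i,s_{i+1}\rangle$; see \cite{Bou}.

\begin{proof}[Proof of Theorem~\ref{thm:bourdon}]
By Proposition~\ref{prop:transfer}, it is enough in each case to treat one lattice.

If $q\le p-2$, then by \cite{KL} the group $G_{p,q}$ has a finite index subgroup $H\rtimes\langle a\rangle$, with $H$ free and $a$ of infinite order. Such a group is approximately treeable. Indeed, choose a uniformly random residue class $I$ modulo $m$. Draw a Cayley tree of $H$ on each coset $a^iH$ with $i\in I$, and join $g$ to $ga$ unless $ga$ lies in one of these cosets. This gives an invariant random forest whose components are unions of $m$ consecutive cosets, where $m$ is arbitrary. So (i) follows from the theorem of \cite{GST}.

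For (ii), suppose first that $p$ is even. The kernel of the natural map $G_{p,q}\to(\Z/q)^p$ acts freely on $X_{p,q}$. The quotient is a bicoloured complex $X$, coloured by the parity of the labels, with
\[
F(X)=q^p,\qquad E(X)=pq^{p-1},\qquad N=2q.
\]
Theorem~\ref{thm:main} applies when $q>Cp\log^3(2q)$. This holds for $q\ge C'p\log^3p$, provided $C'$ is large enough.

If $p$ is odd, let $H=\langle s_2,\dots,s_p\rangle$ and $H_0=\langle s_2,s_p\rangle$. By the normal form theorem for $G_{p,q}=H*_{H_0}(H_0\times\langle s_1\rangle)$, the subgroups $H$ and $s_1Hs_1^{-1}$ generate a copy of $H*_{H_0}H\cong G_{2p-4,q}$. We conclude by the even case and Proposition~\ref{prop:transfer}, after increasing $C'$.

Finally, the denominator in \eqref{eq:confdim} lies strictly between $\log(p-3)$ and $\log(p-2)$. So conformal dimension at most $2$ means $q\le p-2$, and conformal dimension at least $2+\epsilon$ implies $q>(p-3)^{1+\epsilon}$. Only finitely many pairs $(p,q)$ satisfy both the latter inequality and $q<C'p\log^3p$.
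\end{proof}

\begin{cor}\label{cor:lie}
For all sufficiently large $k$ and every lattice $G$ in $\mathrm{SO}(k,1)$ or $\mathrm{SU}(k,1)$, the theory $\PMP_G$ has no model companion.
\end{cor}
\begin{proof}
For every $q$, the group $G_{6,q}$ embeds as a discrete group of isometries of some finite-dimensional real hyperbolic space \cite{Bou2,Kap}. It is therefore a discrete subgroup of $\mathrm{SO}(k,1)\le\mathrm{SU}(k,1)$ for all large $k$. Fix $q$ as in Theorem~\ref{thm:bourdon}(ii), and apply Proposition~\ref{prop:transfer}.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:main} also applies to Coxeter groups. Let $(W,S)$ be a Coxeter system with $2\le|S|<\infty$, in which the pairs $\{s,s'\}$ with $m_{ss'}<\infty$ are the edges of a bipartite graph. The quotient of the Davis complex by a torsion-free subgroup of finite index is a bicoloured complex. Hence $\PMP_W$ has no model companion as soon as the sum of $1/m_{ss'}$ over these pairs exceeds $C|S|\log^3|S|$. For comparison, the Euler characteristic of $W$ is positive exactly when this sum exceeds $|S|-2$.
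\end{rmk}

\end{document}
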